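\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\M}{\mathcal M}
\newcommand{\F}{\mathcal F}

\begin{document}
\title{Minimal majority clones on five elements and on larger sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the minimal majority clones on five elements, and more generally on all finite sets in which any three elements generate at most five. No finite list covers all finite sets: a minimal clone on $n$ elements can contain $n^{(1-o(1))n^3}$ majority functions.
\end{abstract}
\maketitle

\section{Introduction}

Let $A$ be a set with at least two elements. By a \emph{clone} on $A$ we mean a composition-closed family of finitary functions that includes the projections; $[f]$ is the least clone containing $f$. A clone is \emph{minimal} if it has a member other than a projection and is generated by each such member. A \emph{majority function} is a ternary function satisfying $f(x,x,y)\approx f(x,y,x)\approx f(y,x,x)\approx x$. Majority functions form one of Rosenberg's five types of generators of minimal clones \cite{Ro}; see \cite{Sz} for a survey.

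A three-element set $\{u,v,w\}$ will be called a \emph{triple} and written $uvw$. We put $\langle uvw\rangle=\{(u,v,w),(v,w,u),(w,u,v)\}$. The values of a majority function on the six orderings of $uvw$ will be recorded by one of the following entries:
\begin{itemize}
\item $r$, if all six values equal $r$;
\item $r/s$, if the value is $r$ on $\langle uvw\rangle$ and $s$ on $\langle vuw\rangle$;
\item $[rst]$, if the value is $r$, $s$ or $t$ according as the first argument is $u$, $v$ or $w$.
\end{itemize}

Cs\'ak\'any \cite{C1} proved that, up to isomorphism, the minimal majority clones on $\{1,2,3\}$ are generated by the functions $m_1,m_2,m_3$ whose entries on $123$ are $1$, $[123]$, $2/3$. In \cite{C2} he described the \emph{conservative} ones, those preserving all subsets, on every finite set. Waldhauser \cite{W1} proved that, up to isomorphism, the nonconservative ones on $\{1,2,3,4\}$ are generated by three functions $M_1,M_2,M_3$. These equal $4$ on $124$ and $134$, their entries on $234$ are $4$, $[234]$, $3/4$, and on $123$ they are computed by replacing the argument $1$ with $4$.

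For five elements there are partial results. Behrisch and Waldhauser \cite{BW} searched the cyclically symmetric functions by computer and found a minimal clone with 26 majority functions. Behrisch, Vargas-Garc\'ia and Wachtel \cite{BV,BVW} treated $\{0,1\}$-valued majority functions on up to six elements. We settle the five-element case completely, without a computer.

\begin{theorem}\label{main}
Let $C$ be a clone on a finite set $A$ that contains a majority function. Suppose that $|A|\le5$ or, more generally, that any three elements generate a subalgebra of $\langle A,C\rangle$ with at most five elements. Then $C$ is minimal if and only if $C=[f]$ for a majority function $f$ whose restriction to each subalgebra generated by a triple is isomorphic to one of
\[m_1,\ m_2,\ m_3,\ M_1,\ M_2,\ M_3,\ F_1,\dots,F_{13}.\]
Here $F_1,\dots,F_{13}$ are the following majority functions on $\{a,b,c,0,1\}$.
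\[
\begin{array}{|c|ccc|cccc|cc|c|}\hline
 &a01&b01&c01&ca0&ca1&cb0&cb1&ab0&ab1&abc\\ \hline
F_1&0/1&0/1&0/1&0&1&0&1&0&1&1/0\\
F_2&1&0&0/1&0&1&0&1&0&1&1/0\\
F_3&1&0&0/1&1/0&1&0&0/1&0&1&1/0\\ \hline
F_4&0/1&0/1&0/1&0&1&0&1&[ab0]&[ab1]&\dagger\\
F_5&1&0&0/1&0&1&0&1&[ab0]&[ab1]&\dagger\\
F_6&1&0&0/1&1/0&1&0&0/1&[ab0]&[ab1]&\dagger\\ \hline
F_7&1&0&0/1&1/0&1&0&0/1&b&1&1/0\\
F_8&1&0&0/1&1/0&1&0&0/1&b/0&1&1/0\\
F_9&1&0&0/1&1/0&1&0&0/1&0&b/1&b/0\\
F_{10}&1&0&0/1&1/0&1&0&0/1&b/0&b/1&b/0\\ \hline
F_{11}&1&[b01]&0&0&1&0&[0b1]&[1b0]&1&[1b0]\\
F_{12}&1&[b01]&0&c&1&0&[0b1]&[1b0]&1&[1b0]\\
F_{13}&1&[b01]&0&0/c&1&0&[0b1]&[1b0]&1&[1b0]\\ \hline
\end{array}
\]
The sign $\dagger$ stands for $f(a,\cdot,\cdot)=a$, $f(b,\cdot,\cdot)=b$, $f(c,a,b)=1$, $f(c,b,a)=0$. No function can be omitted from the list.
\end{theorem}

The functions $F_1,F_2,F_3$ are $\{0,1\}$-valued, so they fall within the scope of \cite{BV,BVW}, and $F_8$ is the example of \cite{BW}. The list also contains cyclically symmetric functions that the search in \cite{BW} does not report; see Remark~\ref{rem}.

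We do not classify the clones in which a triple generates six or more elements. Our second theorem shows that no finite list can do this. It also answers two questions from \cite{BW}: whether infinitely many numbers occur as the number of majority functions in a minimal clone, and whether this number is always finite.

\begin{theorem}\label{large}
\textup{(a)} The largest number of majority functions in a minimal clone on an $n$-element set is $n^{(1-o(1))n^3}$. There are arbitrarily large finite three-generated algebras whose clone is a minimal majority clone.

\textup{(b)} On a countably infinite set there is a minimal clone with infinitely many majority functions.
\end{theorem}

The upper bound in (a) is trivial, since there are only $n^{n(n-1)(n-2)}$ majority functions on $n$ elements.

\section{Majority clones on finite sets}

Let $C$ be generated by a majority function, and let $\M$ be the set of majority functions in $C$. The ternary members of $C$ are those of $\M$ and the projections $x,y,z$. If $t\in\M$ and $g_1,g_2,g_3\in C$ are ternary, then $t(g_1,g_2,g_3)\in\M$ unless two of the $g_i$ are the same projection. Every member of $C$ other than a projection generates a member of $\M$ (see \cite{C2} and the proof of \cite[Theorem 2.1]{W2}). These facts and the following form of the Baker--Pixley theorem \cite{BP} hold on arbitrary sets.

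\begin{lemma}\label{BP}
Let $f$ be a majority function, and let $\mathcal G$ be a set of ternary functions closed under $(g_1,g_2,g_3)\mapsto f(g_1,g_2,g_3)$. If any two of finitely many conditions of the form $g(\pi)=v$ are met by a member of $\mathcal G$, then so are all of them.
\end{lemma}

\begin{proof}
Use induction on the number of conditions. If $g_i$ meets all but the $i$th, then $f(g_1,g_2,g_3)$ meets all.
\end{proof}

For $g,t\in\M$ we write
\[g'=g(y,z,x),\quad g''=g(z,x,y),\quad g^-=g(x,z,y),\quad t*g=t(g,g',g'');\]
the composition $*$ comes from \cite{W1}. For a triple $S=uvw$ put
\[N(S)=\{g(u,v,w):g\in\M\}.\]
This set does not depend on the ordering. The subalgebra generated by $S$ is $S\cup N(S)$, and $N(S')\subseteq N(S)$ for every triple $S'$ in it. We call a set \emph{closed} if it is a subalgebra.

From now until the end of Section 3, $A$ is finite and $C$ is minimal, unless stated otherwise. Then the restriction of $C$ to a closed set with at least two elements is minimal, and a set preserved by one $g\in\M$ is closed. We also need \cite[Lemma 2.1]{W1} in the following form.

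\begin{lemma}\label{range}
If $v\in N(S)$ for some triple $S$, then every $g\in\M$ takes the value $v$ at an ordering of some triple.
\end{lemma}

Call a triple \emph{small} if it generates at most four elements. The results of \cite{C1,W1} quoted above, with the tables of the six clones in \cite{W1}, give the following.
\begin{itemize}
\item[(S1)] On a closed triple $S$, the clone is a copy of $[m_1]$, $[m_3]$ or $[m_2]$ according as $|N(S)|$ is $1$, $2$ or $3$. If $N(uvw)=\{v,w\}$, then $g(u,v,w)\ne g(u,w,v)$ for all $g\in\M$, and values from $\{v,w\}$ can be prescribed freely at two orderings having $u$ in different positions.
\item[(S2)] Let $S$ generate $S\cup\{o\}$, where $o\notin S$. Then the other three triples $S'$ of this subalgebra are closed, and $o\in N(S')$. Call $w\in S$ a \emph{twin} of $o$ if $N(wov)=\{o\}$ for both $v\in S\setminus\{w\}$. There is at least one twin, and replacing a twin by $o$ in an ordering of $S$ does not change the value of any $g\in\M$.
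\end{itemize}

A subset $X$ of a subalgebra $B$ is \emph{absorbing} in $B$ if $g(u,v,w)\in X$ for all $g\in\M$, $u,v\in X$ and $w\in B$ (cf.\ \cite{BK} and the ideals of \cite{W2}). Singletons are absorbing. We call $q\in\M$ \emph{prepared} if for all distinct $u,v,w$:
\begin{itemize}
\item[(P1)] $q(u,v,w)\in X$ whenever $X$ is absorbing in the subalgebra generated by $uvw$, contains $u$ and meets $N(uvw)$;
\item[(P2)] $q(u,v,w)=v$ whenever $N(uvw)=\{v,w\}$.
\end{itemize}
In particular, $q(u,v,w)=u$ whenever $u\in N(uvw)$.

\begin{lemma}\label{prep}
There is a prepared function. If $q$ is prepared and $h\in\M$, then $q(x,q,h)$ is prepared, and so is $q(x,h,q)$ if $h$ satisfies \textup{(P2)}.
\end{lemma}

\begin{proof}
If $q$ or $h$ meets one of the requirements in (P1), then by absorption so do $q(x,q,h)$ and $q(x,h,q)$. Each requirement is met by some $h$, so we can meet them one after another. If $q$ satisfies (P1), then $q(x,q,q^-)$ is prepared: when $N(uvw)=\{v,w\}$, its value at $(u,v,w)$ is $q(u,v,w)$ if this equals $v$, and $q(u,w,v)=v$ otherwise. The second statement follows from $q(u,v,v)=q(u,v,w)=v$ for such triples.
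\end{proof}

If $q$ is prepared, then $f=q*q$ has the following entry on a closed triple:
\begin{equation}\label{std}
f|_{uvw}=\begin{cases}r&\text{if }N(uvw)=\{r\},\\ v/w&\text{if }N(uvw)=\{v,w\},\\ [uvw]&\text{if }N(uvw)=\{u,v,w\}.\end{cases}
\end{equation}
By (S2), on a subalgebra generated by a small triple, $f$ is therefore determined by the sets $N(S)$ and is isomorphic to some $m_i$ or $M_i$.

\section{The five-element case}

In 3.1 and 3.2 we assume that $A=\{a,b,c,0,1\}$ is generated by the triple $T=abc$. We show first that all other triples are small, and then determine their sets $N(S)$. In 3.3 we find the values on $T$ and prove minimality.

\subsection*{3.1}
Put $N=N(T)$, so $0,1\in N$. Fix a prepared $q$ and let $f=q*q$. Most contradictions will come from the fact that no member of $\M$ preserves $T$, $T\cup\{0\}$ or $T\cup\{1\}$. Note that an absorbing set containing two elements of $T$ contains $N$.

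For distinct orderings $\pi,\sigma$ of $T$, let $R(\pi,\sigma)$ be the subalgebra of $A^2$ generated by the three pairs $(\pi_i,\sigma_i)$. Up to inversion there are four such relations:
\begin{align*}
&R_u,\text{ with generators }(u,u),(v,w),(w,v),\text{ where }T=uvw;\\
&R_\circ,\text{ with generators }(b,a),(a,c),(c,b).
\end{align*}
Each $R_u$ is symmetric. All these relations project onto $A$, so the sets $R[v]=\{w:(v,w)\in R\}$ are absorbing. The pairs in $R(\pi,\sigma)\cap N^2$ are exactly the pairs $(g(\pi),g(\sigma))$ with $g\in\M$; for a generator take $q$, $q'$ or $q''$.

We say that $(r,s)\in N^2$ is \emph{attained} if some $g\in\M$ has the entry $r/s$ on $abc$. By Lemma~\ref{BP},
\begin{equation}\label{att}
(r,s)\text{ is attained}\iff (r,r),(s,s)\in R_\circ\ \text{ and }\ (r,s)\in R_a\cap R_b\cap R_c.
\end{equation}

Let $P$ consist of those $g\in\M$ with $g(\pi)=\pi_1$ for all orderings $\pi$ of $T$ such that $\pi_1\in N$. Thus $q\in P$. For $u\in T\setminus N$ and $\pi_1=u$ put $V_u=\{g(\pi):g\in P\}$. Since $P$ is closed under $g\mapsto g^-$, the choice of $\pi$ is irrelevant.

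\begin{claim}\label{V}
Let $u$ range over $T\setminus N$.
\begin{itemize}
\item[(a)] $V_u\cup\{u\}$ is absorbing. Hence $V_u=N$ or $V_u\subseteq\{0,1\}$.
\item[(b)] If $h\in\M$ has values in $V_u$ at both orderings of $T$ beginning with $u$, then some $g\in P$ agrees with $h$ at these orderings.
\item[(c)] $V_u\subseteq\{0,1\}$ for at least one $u$.
\end{itemize}
\end{claim}

\begin{proof}
(a) If $g_1,g_2\in P\cup\{x\}$, $t\in\M$ and $h\in C$ is ternary, then $t(g_1,g_2,h)\in P\cup\{x\}$. Every element of $A$ has the form $h(\pi)$.

(b) This follows from Lemma~\ref{BP}.

(c) This is clear if $T\cap N=\emptyset$. Otherwise suppose that $V_u=N$ for all $u$. If $T\subseteq N$, then $q$ preserves $T$. If $T\cap N=\{a,b\}$, then (b) with $h=q'$ gives a function preserving $T$. If $T\cap N=\{b\}$, then the value $b$ can be prescribed at any two orderings: after permuting variables the first begins with $b$, and a suitable member of $P$ takes the value $b$ at the second as well. So $(b,b)$ is attained, and again $T$ is preserved.
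\end{proof}

If some $V_u$ is a singleton, then $T$ meets $N$, and we can choose the notation as in the next claim.

\begin{claim}\label{single}
Let $V_a=\{1\}$ and $b\in N$, so that $N(a1v)=\{1\}$ for all $v$. Then either $c\notin N$ and $V_c=\{0\}$, or the following holds: $bc1$ is not closed, and there is $g\in P$ which, if $c\notin N$, satisfies
\begin{equation}\label{gc}
g(c,a,b)=f(c,1,b),\qquad g(c,b,a)=f(c,b,1).
\end{equation}
\end{claim}

\begin{proof}
If $c\in N$, take $g=q$. If $c\notin N$ and $V_c\ne\{0\}$, then $1\in V_c$, so $N(bc1)\subseteq V_c$. Claim~\ref{V}(b) with $h=f(x,q',q'')$ now gives $g$. If $bc1$ were closed, $g$ would preserve $T\cup\{1\}$.
\end{proof}

\begin{claim}\label{unique}
All triples other than $T$ are small.
\end{claim}

\begin{proof}
Suppose that $T'\ne T$ also generates $A$. Then $N(T')=N$ and $A\setminus N\subseteq T\cap T'$, so $T$ meets $N$. Let $V_u\subseteq\{0,1\}$. If $V_u$ met $T'$, absorption would give $N=N(T')\subseteq V_u$, which is false. So $V_u\subseteq A\setminus(T\cup T')$, and we may assume that $u=a$, $V_a=\{1\}$, $0\in T'$ and $b\in N$. The same argument excludes $V_c=\{0\}$, so $bc1$ is not closed.

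Interchanging $T$ and $T'$, we find $u'\in T\cap T'$ such that $\{u',1\}$ is absorbing and $(T'\setminus\{u'\})\cup\{1\}$ is not closed. As $bc1$ is not closed, $u'=a$. Thus the subalgebra $A\setminus\{a\}$ contains two triples that are not closed, contrary to (S2).
\end{proof}

\subsection*{3.2}
We say that $C$ has the \emph{shape} of $F_i$ if, for every triple $S\ne T$, the set $N(S)$ consists of the elements occurring in the corresponding entry of $F_i$, and $N$ is the union of these sets. We allow ourselves to permute the names within $T$ and within $\{0,1\}$.

In the next four claims we assume that $c\notin N$ and that $\{c,0,1\}$ is absorbing. Then $N(S)\subseteq\{0,1\}$ unless $S$ is $T$, $ab0$ or $ab1$. Throughout, $w$ denotes $0$ or $1$, and we put $\nu_w=N(abw)$.

The \emph{type} of $u\in T$ is $0$, $1$ or $\ast$ according as $N(u01)$ is $\{0\}$, $\{1\}$ or $\{0,1\}$. A pair $\{u,v\}\subset T$ is \emph{linked to $w$} if $\{u,v,1-w\}$ is not closed. This triple then generates $\{u,v,0,1\}$. By (S2), one of $u,v$ has type $w$ and the other has type $w$ or $\ast$; in the latter case the former is the only twin. If there is no link to $1-w$, then no member of $\M$ maps all orderings of $T$ into $T\cup\{w\}$.

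Three configurations will occur:
\begin{itemize}
\item[($\alpha$)] all types are $\ast$, and there are no links;
\item[($\beta$)] $a,b,c$ have types $1,0,\ast$, and there are no links;
\item[($\gamma$)] $a,b,c$ have types $1,0,\ast$, the pair $\{a,c\}$ is linked to $1$, and $\{b,c\}$ to $0$.
\end{itemize}
They determine $N(S)$ in the first seven columns of the table, as in the rows $F_1$, $F_2$, $F_3$ respectively. In each of them $\nu_w\subseteq\{a,b,w\}$.

\begin{claim}\label{links}
\begin{itemize}
\item[(a)] $T\cap N\subseteq\nu_0\cup\nu_1$.
\item[(b)] If there are links to both $0$ and $1$, then $(\gamma)$ holds after renaming.
\item[(c)] Let $R$ be one of the four relations, and suppose that it contains $(0,1)$ and $(1,0)$ but not $(1,1)$. Then no generator of $R$ has types $(1,1)$, $(1,\ast)$ or $(\ast,1)$. If moreover $R=R_c$ or $N=\{0,1\}$, then a link to $1$ forces a link to $0$. The same holds with $0$ and $1$ interchanged.
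\end{itemize}
\end{claim}

\begin{proof}
(a) Suppose that $b\in N\setminus(\nu_0\cup\nu_1)$, so that $b\notin N(S)$ for $S\ne T$. By (P1), $q(c,\cdot,\cdot)\in\{0,1\}$. Also $q(a,\cdot,\cdot)\ne b$, because either $a\in N$ or $\{a,0,1\}$ is absorbing. Hence $q*q$ avoids the value $b$ on $T$, contrary to Lemma~\ref{range}.

(b) The two linked pairs share an element of type $\ast$, and the other two elements have types $1$ and $0$. If $N=\{0,1\}$, we may call the shared element $c$. Otherwise it must be $c$. Indeed, if $\{a,b\}$ were one of the two pairs, its twin would be $a$ or $b$, and then $\nu_0\cup\nu_1\subseteq\{0,1\}$, contrary to (a). Now interchange $0$ and $1$ if necessary.

(c) For a generator $(u,v)$ with the stated types, one of $f((u,v),(0,1),(1,0))$ and $f((u,v),(1,0),(0,1))$ equals $(1,1)$. Now let $\{u,v\}$ be linked to $1$, with $u$ of type $1$, and let $T=uvs$. By what we just proved, $R=R_v$ and $v$ has type $\ast$. Then $R$ contains
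\[f((v,v),(u,s),(0,1))=(1,f(v,s,1)),\]
so $f(v,s,1)\ne1$. Under either extra hypothesis $N(vs1)\subseteq\{0,1\}$, so $\{v,s\}$ is linked to $0$.
\end{proof}

\begin{claim}\label{k0}
If $N=\{0,1\}$, then $C$ has the shape of $F_1$, $F_2$ or $F_3$.
\end{claim}

\begin{proof}
By Claim~\ref{links}(b) and symmetry we may assume that there is no link to $0$. Then $(1,1)$ is not attained, so one of the four relations misses it. Its intersection with $N^2$ projects onto $N$ in both coordinates, hence contains $(0,1)$ and $(1,0)$. By Claim~\ref{links}(c) there is no link to $1$. Also, we cannot have two elements of type $1$, or the types $1,\ast,\ast$, for then each of the four relations would have a forbidden generator. The same reasoning now applies with $0$ and $1$ interchanged. This leaves $(\alpha)$ and $(\beta)$.
\end{proof}

\begin{claim}\label{k2}
If $a,b\in N$ and $V_c=\{0,1\}$, then $C$ has the shape of $F_4$, $F_5$ or $F_6$.
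\end{claim}

\begin{proof}
By Claim~\ref{V}(b), the set $W=R_c\cap\{0,1\}^2$ consists of the pairs $(g(c,a,b),g(c,b,a))$ with $g\in P$. It projects onto $\{0,1\}$ in both coordinates.

If there is no link to $0$, then $(1,1)\notin W$, so $(0,1),(1,0)\in W$. By Claim~\ref{links}(c) there is no link to $1$, whence $(0,0)\notin W$. Applied to the generators $(c,c)$ and $(a,b)$, the same claim gives $(\alpha)$ or $(\beta)$. The case without a link to $1$ is symmetric. Otherwise $(\gamma)$ holds, and $f((c,c),(a,b),p)=(1,0)$ for any $p\in W$. So $(0,1),(1,0)\in R_c$ in all cases.

It remains to prove that $|\nu_0|=|\nu_1|=3$. Let $\pi^w$ arise from $\pi$ by replacing $c$ with $w$. Suppose that $w\ne w'$, or that $c$ has different positions in $\pi$ and $\sigma$. Then the members of $P$ show that $(\pi^w_i,\sigma^{w'}_i)\in R(\pi,\sigma)$ for $i=1,2,3$. Therefore
\begin{equation}\label{repl}
(t(\pi^w),t(\sigma^{w'}))\in R(\pi,\sigma)\qquad(t\in\M).
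\end{equation}

Suppose first that $|\nu_0|,|\nu_1|\le2$. By Claim~\ref{links}(a) we can choose $w,w'$ so that either $w=w'$ and $\nu_w=\{a,b\}$, or $b\in\nu_w\subseteq\{b,w\}$ and $a\in\nu_{w'}\subseteq\{a,w'\}$. By \eqref{std}, the values $f(\pi^w)$ for $\pi\in\langle abc\rangle$ and $f(\sigma^{w'})$ for $\sigma\in\langle bac\rangle$ are two constants, namely $a$ and $b$ in some order. By \eqref{repl}, $(a,a),(b,b)\in R_\circ$ and $(a,b)\in R_a\cap R_b$. As $(a,b)$ is a generator of $R_c$, it is attained. This is impossible.

By symmetry, the remaining case is $|\nu_0|=3$ and $|\nu_1|\le2$. Let $t$ in \eqref{repl} run over the functions obtained from $f$ by permuting variables. We get
\[\{a,b\}\times\nu_1\subseteq R(\pi,\sigma)\qquad\text{for all }\pi\ne\sigma.\]
Neither $(a,a)$ nor $(b,b)$ is attained, so $\nu_1=\{1\}$. One of $a,b$, say $b$, is not of type $1$. Then an absorbing set containing $b$ and $1$ contains $0$, and hence also $a\in\nu_0$. Applying this to $R_c[a]$, $R_\circ^{-1}[a]$ and $R_b[b]$, we obtain $(a,a)\in R_c\cap R_\circ$ and $(a,b)\in R_b$. Now $R_b[a]$ contains $b$ and $c$, hence $a$. So $(a,a)$ is attained after all, a contradiction.
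\end{proof}

\begin{claim}\label{k1}
If $T\cap N=\{b\}$, $V_c=\{0,1\}$ and $|V_a|>1$, then $C$ has the shape of $F_8$, $F_9$ or $F_{10}$.
\end{claim}

\begin{proof}
Since $b\in\nu_0\cup\nu_1$, the set $\{a,0,1\}$ is not absorbing, so $V_a=N$. The members of $P$ now show that $(b,b)\in R_c\cap R_\circ$ and that
\[(b,w),(w,b)\in R_a\cap R_c\cap R_\circ\qquad(w=0,1).\]
As $(b,b)$ is not attained, $(b,b)\notin R_a$. But $f((a,a),(b,w),(w,b))\in R_a$, so $\nu_w\ne\{b\}$. If there are links to both $0$ and $1$, then $(\gamma)$ holds and each $\nu_w$ is $\{w\}$ or $\{b,w\}$. This gives the three shapes.

So suppose that there is no link to $0$. Then $R_\circ$ contains $f((a,c),(1,b),(b,1))=(1,1)$. By Lemma~\ref{BP}, for $r=b$ and for $r=1$ some $g\in\M$ equals $r$ on $\langle abc\rangle$. The function $f*g$ has the same property. It is also constant on $\langle bac\rangle$, because $f$ is cyclically symmetric on $N$. This constant must be $0$. Thus $(b,0)$ and $(1,0)$ are attained, and there is a link to $1$.

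We show that $(b,1)\in R_b$; then $(b,1)$ is attained, a contradiction. If $b$ is not of type $0$, then $R_b[b]$ contains $b$ and $0$, hence $1$. If $b$ is of type $0$, then the linked pair is $\{a,c\}$, so $(1,1)\in R_b$ by Claim~\ref{links}(c). Choose $w$ with $b\in\nu_w$. Then $R_b$ contains $f((a,c),(b,b),(w,1))=(b,1)$.
\end{proof}

By Claim~\ref{V}, the last three claims cover all cases in which no $V_u$ is a singleton. We now drop the assumption on $\{c,0,1\}$ and suppose that $V_a=\{1\}$ and $b\in N$. If $bc1$ is not closed, it generates $\{b,c,0,1\}$ and so contains a twin of $0$. Similarly, for $u\in\{b,c\}$,
\begin{equation}\label{au}
\text{if $au0$ is not closed, then it generates $\{a,u,0,1\}$, and $1\in N(u01)$.}
\end{equation}

\begin{claim}\label{twinc}
If $V_c=\{0\}$, or if $bc1$ is not closed and $c$ is a twin of $0$, then $C$ has the shape of $F_{11}$, $F_{12}$ or $F_{13}$.
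\end{claim}

\begin{proof}
In both cases $N(c0b)=N(c01)=\{0\}$, so $ac0$ is closed by \eqref{au}. If $c\notin N$, then $\{c,0\}$ is absorbing and $q(c,\cdot,\cdot)=0$. If $c\in N$, then $q(c,\cdot,\cdot)=c$ and $c$ is a twin of $0$. Let $\rho$ map $a,b,c$ to $1,b,0$. In either case
\begin{equation}\label{rho}
(t*q)(\pi)=t(\rho\pi)\qquad\text{for all $t\in\M$ and all orderings $\pi$ of $T$.}
\end{equation}
If $1\notin N(b01)$, then $ab0$ is closed and $f*q$ preserves $T\cup\{0\}$. If $0\notin N(b01)$, then $bc1$ is closed and $f*q$ preserves $T\cup\{1\}$. Hence $0,1\in N(b01)$. It follows that the twin in $ab0$ is $a$, and the twin in $bc1$ is $c$, whenever these triples are not closed. If $bc1$ is closed, then $V_c=\{0\}$, and the hypotheses are symmetric under the permutation $(a\,c)(0\,1)$.

\smallskip\noindent\textbf{Case 1:} $N(b01)=\{0,1\}$. Then $f*q$ avoids $b$ on $T$. By Lemma~\ref{range}, $b$ lies in $N(ab0)$ or in $N(bc1)$, and the triple in question is closed. By the symmetry just noted we may assume that $b\in N(ab0)$, so $f(a,b,0)=b$. By \eqref{rho} and (S1),
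\[(0,0)\in R_a\cap R_c\cap R_\circ,\qquad(0,1),(1,0)\in R_b.\]

If $bc1$ is not closed, then $R_b$ contains $f((a,c),(b,b),(0,1))=(b,1)$. So $R_b[b]$ contains $b$ and $1$, hence $0$, and $R_b$ contains $f((b,0),(0,b),(1,0))=(0,0)$. Thus $(0,0)$ is attained and $T\cup\{0\}$ is closed, a contradiction.

If $bc1$ is closed, then $V_c=\{0\}$, so $R_\circ$ contains $f((a,c),(b,a),(0,0))=(b,0)$. The pair $f((a,b),(b,a),(0,0))\in R_c$ is $(b,0)$ or $(b,b)$. In the latter case $R_c[b]$ contains $a$ and $b$, so $(b,0)\in R_c$ in any event. By Lemma~\ref{BP} some $g\in\M$ has $g(b,a,c)=g(b,c,a)=b$ and $g(a,b,c)=0$. This contradicts $V_a=\{1\}$.

\smallskip\noindent\textbf{Case 2:} $N(b01)=\{b,0,1\}$. The function $g=f*q$ has the entry $[1b0]$ on $abc$. For $h=f(x,g',g'')$ we have $h(b,\cdot,\cdot)=b$ and $h(a,\cdot,\cdot)\in N(ab0)$. Suppose that $ab0$ is closed. If $c\notin N$, then $h\in P$, contrary to $V_a=\{1\}$. If $c\in N$, then $h(c,\cdot,\cdot)=0$, and $h$ preserves $T\cup\{0\}$. So $ab0$ is not closed, and by symmetry neither is $bc1$.

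Only $N(ac0)$ remains undetermined; it is $\{0\}$, $\{c\}$ or $\{c,0\}$. Lemma~\ref{range}, applied to $g$, shows that $N$ is the union of the other sets $N(S)$.
\end{proof}

\begin{claim}\label{twinb}
In the remaining cases $C$ has the shape of $F_7$, $F_8$, $F_{11}$, $F_{12}$ or $F_{13}$.
\end{claim}

\begin{proof}
Now $bc1$ is not closed, $c$ is not a twin, and we have the function $g$ of Claim~\ref{single}.

Suppose that $1$ is a twin of $0$. Then $N(b01)=N(c01)=\{0\}$, so $ab0$ and $ac0$ are closed by \eqref{au}. Also $N(bc1)=N(bc0)\subseteq\{b,c,0\}$, so $g(c,\cdot,\cdot)\in\{b,c,0\}$. The values of $f*g$ on $T$ lie in $N(bc1)\cup N(b01)\cup\{b\}$, so $f*g$ preserves $T\cup\{0\}$.

Hence $b$ is the twin. If $c\in N$, interchange $b$ and $c$ and apply Claim~\ref{twinc}. So let $c\notin N$. We have $N(b01)=N(bc0)=\{0\}$, and $N(c01)=\{0,1\}$ because $c$ is not a twin. By \eqref{au}, $ab0$ is closed and $N(ac0)\subseteq\{0,1\}$. Thus $\{c,0,1\}$ is absorbing, the types of $a,b,c$ are $1,0,\ast$, and $\{b,c\}$ is linked to $0$.

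By \eqref{gc}, $g(c,a,b)=1$ and $g(c,b,a)=0$, so $f*g$ shows that $(1,0)$ is attained. If there were no link to $1$, Claim~\ref{links}(c) would give $(0,0)\in R_a\cap R_b\cap R_c$. Then $(0,0)$ would be attained, which is impossible without such a link. So $(\gamma)$ holds. Finally, $\nu_1=\{1\}$, and $b\in\nu_0$ by Claim~\ref{links}(a). This is the shape of $F_7$ or $F_8$.
\end{proof}

We have proved the following.

\begin{theorem}\label{shape}
If a five-element algebra is generated by a triple and its clone is a minimal majority clone, then it has the shape of one of $F_1,\dots,F_{13}$.
\end{theorem}

\subsection*{3.3}
Let $A$ again be any finite set. The next lemma adjusts a prepared function on all five-element subalgebras at once.

\begin{lemma}\label{normal}
Let $C$ be a minimal majority clone on $A$ in which every triple generates at most five elements. There is a prepared $q$ such that $q*q$ is isomorphic to $F_i$ on every subalgebra having the shape of $F_i$.
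\end{lemma}

\begin{proof}
Start with any prepared $q$ and replace it successively by
\begin{enumerate}
\item $q(x,q(x,y,q),q)$,
\item $q(x,q,q'')$,
\item $q(x,q',q)$,
\item $q(x,q(x,y,q),q)$,
\item $q(x,q(y,q,q^-),q)$,
\end{enumerate}
where $q$ always denotes the current function. Each of $q(x,y,q)$, $q'$ and $q(y,q,q^-)$ satisfies (P2), so $q$ remains prepared by Lemma~\ref{prep}. By \eqref{std}, the function $q*q$ has the required values on all small triples. We fix a five-element subalgebra, labelled as in the table, and follow the values on $T$. Put $p=(q(c,a,b),q(c,b,a))$.

In the shapes $F_1,\dots,F_{10}$ we have $p\in\{0,1\}^2$ by (P1). In $F_2$, $F_4$ and $F_5$ we never have $p=(w,w)$. Indeed, $T\cup\{w\}$ would be preserved by $q$ in $F_4$ and $F_5$, and by $q*q$ in $F_2$, where $q(a,\cdot,\cdot)=1$ and $q(b,\cdot,\cdot)=0$.

In $F_3$ and $F_6,\dots,F_{10}$ we have $q(c,a,w)=1$ and $q(c,b,w)=0$ for $w=0,1$. So steps (1) and (4) each produce $p=(1,0)$. Thus in $F_2$, $F_3$ and $F_5,\dots,F_{10}$ the coordinates of $p$ differ before step (5). As $a$ and $b$ have types $1$ and $0$, this step produces $p=(1,0)$.

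In $F_9$ and $F_{10}$, step (2) changes the value $v=q(a,b,c)$ to $q(a,v,1)\in\{b,1\}$. Step (3) then changes it to $b$, and steps (4) and (5) retain this value.

Now consider $q*q$ on $T$ for the final $q$.
\begin{itemize}
\item In $F_1$ its entry is $1/0$ or $0/1$, since it cannot be constant. In $F_4$, $F_5$, $F_6$ it agrees with $q$. This gives the table, after interchanging $0$ and $1$ in $F_1$ and $F_4$ if necessary.
\item In $F_2$, $F_3$, $F_7$, $F_8$, property (P1) gives $q(a,\cdot,\cdot)=1$ and $q(b,\cdot,\cdot)\in\{b,0\}$. With $p=(1,0)$, the entry is $1/0$.
\item In $F_9$ and $F_{10}$ we have $q(a,b,c)=q(b,\cdot,\cdot)=b$. Also $q(a,c,b)\ne b$, for otherwise $q*q$ would be constantly $b$ on $T$. With $q(c,b,a)=0$, the entry is $b/0$.
\item In $F_{11}$, $F_{12}$, $F_{13}$ we have $q(a,\cdot,\cdot)=1$, $q(b,\cdot,\cdot)=b$ and $q(c,\cdot,\cdot)\in\{c,0\}$. The entry is $[1b0]$.\qedhere
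\end{itemize}
\end{proof}

\begin{lemma}\label{gen}
For every majority function $g\in[F_i]$, the triple $T$ generates $\{a,b,c,0,1\}$ under $g$.
\end{lemma}

\begin{proof}
By the table, every triple other than $T$ generates a copy of some $m_j$ or $M_j$. So $g$ generates the same subalgebras from these triples as $F_i$ does. Also, the values of $g$ on $T$ lie among the elements occurring in row $F_i$.

For $i\le6$, the permutation $(a\,b)(0\,1)$ is an automorphism, so $g$ takes the value $0$ on $T$ if and only if it takes the value $1$. For $i\le3$ it has no other values there. For $i=4,5,6$, collapsing $\{c,0,1\}$ gives a homomorphism onto $m_2$, so $g$ takes a value in $\{0,1\}$ on $T$.

For $i=7,8$, the partition $\{a,1\},\{b,0\},\{c\}$ gives a homomorphism onto $m_3$. For $i\ge11$, the partition $\{a,1\},\{b\},\{c,0\}$ gives one onto $m_2$. In both cases $g$ takes a value in $\{a,1\}$ on $T$. This value must be $1$, and $bc1$ generates $0$.

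For $i=9,10$, the function $F_i$ preserves the relation
\[\{(a,a)\}\cup\bigl(\{b,c,0,1\}^2\setminus\{(b,b)\}\bigr).\]
To see this, note that $F_i$ is cyclically symmetric, takes the value $a$ only by the majority rule, and takes the value $b$ on $\{b,c,0,1\}$ only by the majority rule; moreover $F_i(a,u,v)=b$ implies $u=b$. Hence $g(a,b,c)$ and $g(a,c,b)$ are not both $b$, and one of them is $0$ or $1$. Finally, $ac0$ generates $1$ and $bc1$ generates $0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
If $C$ is minimal, then by Theorem~\ref{shape} and Lemma~\ref{normal} it contains, and hence is generated by, a function of the required kind.

Conversely, let $f$ be such a function, and let $C'\subseteq[f]$ be a minimal clone. It is a majority clone, and it has the same restrictions as $[f]$ to the subalgebras generated by small triples. By Lemma~\ref{gen}, $C'$ has the shape of $F_i$ wherever $f$ is isomorphic to $F_i$. So Lemma~\ref{normal} gives $f^*\in C'$ which is isomorphic to $f$ on every subalgebra generated by a triple. Then $\langle A,f\rangle$ and $\langle A,f^*\rangle$ satisfy the same identities in three variables. Consequently $[f]$ and $[f^*]$ have the same finite number of ternary members. As $[f^*]\subseteq[f]$, we get $f\in[f^*]$, and $[f]=C'$ is minimal.

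The sets $N(S)$ depend only on the clone, and no renaming turns one row of the table into another. Hence the list is irredundant.
\end{proof}

\begin{remark}\label{rem}
The search in \cite{BW} reports that, apart from $F_8$, cyclically symmetric functions on five elements yield only minimal clones with $1$ or $8$ majority functions. This is not correct. For example, $f=F_1$ is cyclically symmetric, and its clone restricts to a copy of $[m_3]$ on $c01$. The functions $f(x,f,f^-)$ and $f(x,f(y,f^-,f),f)$ agree on $c01$, but their values at $(a,b,c)$ are $1$ and $0$. So $[F_1]$ contains more than eight majority functions. The theorems of \cite{BW} are not affected.
\end{remark}

\section{Larger sets}

Let $A$ be the disjoint union of a finite set $G$ with $|G|\ge3$ and a set $U$. Suppose that we are given:
\begin{itemize}
\item for each $a\in G$, a tournament $\to_a$ on $U$;
\item for each pair $\{a,b\}\subseteq G$, an idempotent map $e_{ab}\colon U\to U$ such that $e_{ab}(u)=v\ne u$ implies $u\to_a v$ and $u\to_b v$;
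\item for each triple $T\subseteq G$, a nonempty set $U_T\subseteq U$.
\end{itemize}
We impose two conditions.
\begin{itemize}
\item[(A)] The three maps $e_{ab}$ with $a,b\in T$ preserve $U_T$, and none is constant on it. Their composites carry any element of $U_T$ to any other.
\item[(B)] If $a\in T$, $a'\in T'$ and $a\ne a'$, then the tournaments $(U_T,\to_a)$ and $(U_{T'},\to_{a'})$ are not isomorphic.
\end{itemize}
Let $\F$ be the set of all majority functions on $A$ with the following values on triples, where $a,b\in G$ and $u,v,w\in U$:
\begin{itemize}
\item on $uvw$ the entry is $[uvw]$;
\item on $auv$ the entry is $v$ if $u\to_a v$;
\item on $abu$ the entry is $e_{ab}(u)$;
\item on a triple $T\subseteq G$ the six values are arbitrary elements of $U_T$.
\end{itemize}

\begin{theorem}\label{constr}
All members of $\F$ generate the same clone, and this clone is minimal.
\end{theorem}

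\begin{proof}
Let $f\in\F$. A triple meeting both $G$ and $U$ generates a copy of $m_1$ or $M_1$, so every majority function $g\in[f]$ agrees with $f$ on it. On the triples of $U$, the function $g$ always selects the argument in one fixed position. On a triple $T\subseteq G$ its values lie in $U_T$, by (A) and induction on terms. Thus a cyclic permutation of variables turns $g$ into a member of $\F$. It therefore suffices to prove that $\F\subseteq[f]$ for every $f\in\F$.

Put $\mathcal G=\F\cap[f]$, and write $x_1,x_2,x_3$ for the projections. If $g_1,g_2,g_3\in\mathcal G$ and $i\ne j$, then $\mathcal G$ contains
\[f(g_1,g_2,g_3),\qquad f(g_1,g_2,x_i),\qquad f(g_1,x_i,x_j).\]
Let $\pi\ne\sigma$ be orderings of triples $T,T'\subseteq G$, and put
\[R=\{(g(\pi),g(\sigma)):g\in\mathcal G\}\subseteq U_T\times U_{T'}.\]
By Lemma~\ref{BP} it is enough to show that $R=U_T\times U_{T'}$.

The third composition shows that $R$ is closed under the maps $(e_{\pi_i\pi_j},e_{\sigma_i\sigma_j})$. By (A), it projects onto both factors. Suppose that $R$ is the graph of a bijection. By the second composition, this bijection carries $\to_{\pi_i}$ to $\to_{\sigma_i}$ for each $i$, contrary to (B). So, by symmetry, we may assume that $(u,v),(u,v')\in R$ for some $u$ and some $v\ne v'$.

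For any $v''\in U_{T'}\setminus\{v,v'\}$, choose $u''$ with $(u'',v'')\in R$. Then $R$ contains
\[f((u'',v''),(u,v),(u,v'))=(u,v'').\]
Hence any set $R[u]$ with two elements is all of $U_{T'}$. (This is the familiar behaviour of the dual discriminator \cite{FP}.) Since $e_{\sigma_i\sigma_j}$ is not constant on $U_{T'}$, the set $R[e_{\pi_i\pi_j}(u)]$ again has two elements, so it too is all of $U_{T'}$. By (A), $R=U_T\times U_{T'}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{large}]
(a) Let $n$ be large, $r=\lceil\log_2n\rceil$ and $m=2\lfloor n/r^2\rfloor$. Let $U$ be the disjoint union of $r$ copies $U_1,\dots,U_r$ of $\mathbb Z_m$. Let $G$ consist of $n-rm$ binary words of length $r$.

There are at least $2^{m(m-3)/2}/m!\ge n$ nonisomorphic tournaments on $\mathbb Z_m$ containing all arcs $u\to u+1$. Assign nonisomorphic ones to the elements $a\in G$. Let $\to_a$ be the assigned tournament on each $U_j$, and let it be arbitrary between different copies.

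If the $j$th letters of $a$ and $b$ agree, let $e_{ab}$ send each even $u\in U_j$ to $u+1$ and fix the odd elements. If they differ, interchange the roles of even and odd. For a triple $T\subseteq G$, choose $j$ such that the three $j$th letters are not all equal, and put $U_T=U_j$. Both kinds of map occur on $U_T$, so (A) holds, and (B) is clear.

Theorem~\ref{constr} gives a minimal clone on $n$ elements with at least
\[|\F|=m^{|G|(|G|-1)(|G|-2)}=n^{(1-o(1))n^3}\]
majority functions. Each triple $T\subseteq G$ generates the subalgebra $T\cup U_T$, which has $m+3$ elements and whose clone is again minimal.

(b) Let $G=\{a_0,a_1,a_2\}$ and $U=U_G=\mathbb Z$. For the pair omitting $a_i$, let $e(u)$ be the unique element of $\{u,u+1,u-4\}$ that is congruent to $i$ modulo $3$. These three maps are idempotent and nonconstant. They realize every step $u\mapsto u+1$ and $u\mapsto u-4$, so (A) holds.

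To define $\to_{a_i}$, start with all arcs $u\to u+1$ and $u\to u-4$, and mark $i$ vertices. Direct each remaining edge that contains a marked vertex towards a marked vertex, and every other remaining edge towards its larger end. Exactly $i$ vertices have finite outdegree, so (B) holds. The set $\F$ is infinite, and Theorem~\ref{constr} applies.
\end{proof}

\end{document}
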